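# Finite-momentum pairing in the ground state of the two-dimensional Hubbard model with population imbalance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pair momentum distribution of the attractive Hubbard model on the square lattice is studied rigorously, at zero temperature and in the thermodynamic limit. We treat every filling and nonzero polarization at weak attraction, and every attraction close to full polarization at half filling. In both regimes we prove that the distribution, measured with an arbitrarily fine fixed resolution, is maximal at nonzero momentum in every ground state. This is the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) signature used in quantum Monte Carlo work. The maxima approach the pair momenta for which the two Fermi surfaces touch, and we obtain the leading profile of the ridge. At high polarization this profile is independent of the interaction strength. Finally, at half filling, weak attraction and small polarization, we prove that the lattice axes are preferred to the diagonals.

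## I. Introduction

When two fermion species have unequal populations, their Fermi surfaces no longer match. Fulde and Ferrell [1] and Larkin and Ovchinnikov [2] proposed that pairs then acquire a center of mass momentum, whereas in the state of Sarma [3] they remain at rest. Simulations distinguish these possibilities by the position of the maximum of the pair momentum distribution, as was done in one dimension in Ref. [4].

Wolak, Grémaud, Scalettar and Batrouni [5] applied this criterion to the square lattice, using determinant quantum Monte Carlo (QMC) at $U=-3.5t$. They found a circular ridge at low filling and four peaks on the axes at half filling. The sign problem limited them to positive temperatures and a few hundred sites. They expected any polarization to give a finite-momentum peak at low enough temperature, and they left open why the diagonals are not chosen.

Later numerical work supports this picture. Diagrammatic Monte Carlo finds an FFLO instability of the normal state [6]. Constrained-path QMC, which removes the sign problem by an approximation, finds finite-momentum pairing in the ground state [7] and at positive temperature [8]. A $t$-matrix calculation predicts a finite-momentum peak already in the normal phase [9]. The direction of the modulation has been studied in mean field theory [10,11].

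Rigorous results are more limited. Those of Ref. [12] concern the translation invariant BCS functional, in which pairs are at rest. The convergent expansions of Ref. [13] require a coupling that vanishes with the temperature. For dilute repulsive fermions, which are related to our problem by a particle-hole transformation, Refs. [14,15] determine the ground state energy. We know of no proof that the ground state of the two-dimensional model meets the criterion of Ref. [5].

In this paper we give such a proof in two regimes, one of which allows any attraction. Section II introduces the model. Section III states the main theorems and derives them from three estimates. These are proved for weak attraction in section IV, where we also determine the direction of the peaks, and for arbitrary attraction in section V. Section VI contains the conclusions.

## II. Model and Methods

With the hopping set to one, the Hamiltonian is

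$$
H=-\sum_{\langle x,y\rangle,\,j}(c^\dagger_{xj}c_{yj}+{\rm h.c.})-\sum_{x,j}\mu_jn_{xj}+U\sum_x(n_{x1}-\tfrac12)(n_{x2}-\tfrac12),
\tag{1}
$$

where $U=-u<0$. The densities obey $0<\rho_1<\rho_2<1$, and the polarization is $P=(\rho_2-\rho_1)/(\rho_1+\rho_2)$. The dispersion is $\varepsilon(k)=-2\cos k_x-2\cos k_y$. Momentum integrals carry the measure $d^2k/(2\pi)^2$.

The pair momentum distribution $n_{\rm pair}(q)$ is the Fourier transform of $\langle\Delta_r^\dagger\Delta_0\rangle$, where $\Delta_x=c_{x2}c_{x1}$. In infinite volume it is a positive measure.

*Ground states.* Take the Gibbs states on even $L\times L$ tori, with the chemical potentials tuned to give the prescribed densities. A ground state is any limit of these along a sequence with $L\to\infty$ and $T\to0$. Uniqueness is not assumed.

A ground state is translation invariant and conserves both particle numbers. By the Gibbs variational principle, the chemical potentials stay bounded, and the limit minimizes $H$ per site among translation invariant states. For any local $A$, the inequality $\ln y\ge1-1/y$ gives

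$$\langle A^\dagger[H,A]\rangle\ge T\langle A^\dagger A-AA^\dagger\rangle$$

in the Gibbs state. Hence $\langle A^\dagger[H,A]\rangle\ge0$ in the limit. It follows (Ref. [16], Proposition 5.3.19) that the state is represented by a vector $\Omega$ and a self-adjoint operator $\hat H$ with

$$\hat H\ge0,\qquad \hat HA\Omega=[H,A]\Omega .$$

*Particle-hole transformation.* Following Ref. [17], put $a_x=c_{x1}$ and $b_x=(-1)^xc_{x2}^\dagger$. Up to a constant,

$$
H=\sum_{s=a,b}\int dk\,\xi_s(k)\,s^\dagger(k)s(k)+u\sum_xn_{xa}n_{xb},
\tag{2}
$$

with $\xi_s=e-\mu_s$, $e=4+\varepsilon\ge0$, and redefined chemical potentials. The new densities are $\nu_a=\rho_1$ and $\nu_b=1-\rho_2$. The free Fermi seas at these densities are $S_s=\{e\le E_s\}$. The true one-particle momentum distributions are denoted $n_s(k)$.

Write $Q=q+(\pi,\pi)$, $\check\chi(r)=\int dQ\,\chi(Q)e^{iQr}$ and $\Phi(x,y)=b_ya_x\Omega$. Since $\Delta_x=(-1)^xb_x^\dagger a_x$, every smooth real $\chi$ satisfies

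$$
\int\chi\,n_{\rm pair}=\rho_1\!\int\chi-\mathcal X,\qquad
\mathcal X=\sum_r\check\chi(r)\langle\Phi(r,0),\Phi(0,r)\rangle .
\tag{3}
$$

*Equations of motion.* More generally, let $\Phi(X)$ be obtained by applying $n$ annihilators of species $s_1,\dots,s_n$ at the sites $X=(x_1,\dots,x_n)$ to $\Omega$. A *contact* is an $a$ and a $b$ on the same site. Commuting $H$ through the annihilators gives

$$
\big(\hat H+h-\mu_X+W(X)\big)\Phi(X)=0 .
\tag{4}
$$

Here $h=\sum_je(k_j)+u\times(\text{number of contacts})$ acts on $X$, and $\mu_X=\sum_j\mu_{s_j}$. The operator $W(X)=u\sum_jn_{x_j\bar s_j}\ge0$ is the interaction with the remaining particles, $\bar s$ being the opposite species. For one particle of each species, Eq. (4) reads

$$
(\hat H+\xi_a+\xi_b)\Phi=-I,\qquad I(x,y)=u(\delta_{xy}+n_{xb}+n_{ya})\Phi(x,y).
\tag{5}
$$

## III. Pair momentum distribution

We consider two limits, each with a length $\ell$ and an effective coupling $g\to0$.

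- **(W) Weak attraction.** The densities are fixed and $u\to0$. Here $\ell=1$ and $g=u$.
- **(S) Strong polarization.** The attraction $u>0$ is fixed and arbitrary, $\nu_s=\alpha_s\ell^{-2}$ with fixed $\alpha_s>0$, and $\ell\to\infty$. Here $g=4\pi/\ln\ell$. The case $\alpha_a=\alpha_b$ is half filling with $P\to1$.

Fix a smooth nonnegative function that is positive exactly on the open unit disc. Rescale it to a normalized window of radius $\sigma/\ell$ centered at $q$. A bar denotes the average over this window, so $\bar n_{\rm pair}(q)$ is the distribution at resolution $\sigma/\ell$.

We begin with the noninteracting gas. Let $S_1,S_2$ be the Fermi seas of the original species, and $\varepsilon_{F2}$ the majority Fermi energy. The distribution is $n_0(q)=|(q-S_1)\cap S_2|$. Compare $\max_{p\in S_1}\varepsilon(q-p)$ with $\varepsilon_{F2}$:

- It is smaller on an open *plateau* $\mathcal P$, which contains $q=0$. There $n_0=\rho_1$.
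- It is equal on the *touching curve* $\mathcal N$, where the displaced minority sea touches the majority surface from inside.
- It is larger on the remaining open set $\mathcal O$. There $n_0<\rho_1$.

At low filling $\mathcal N$ approaches the circle $|q|=k_{F2}-k_{F1}$. On the plateau define

$$
F(q)=2\int_{p\in S_1}\!dp\int_{k\notin S_2}\frac{dk}{D},\qquad
D=\varepsilon(k)+\varepsilon(q-k)-\varepsilon(p)-\varepsilon(q-p)>0 .
\tag{6}
$$

This is the term suggested by formal first-order perturbation theory. The first theorem shows that it describes the true ground state.

**Theorem 1.** *Fix $\sigma,\eta>0$. In either limit, uniformly in $q$ and in the ground state,*

$$
\bar n_{\rm pair}(q)=\bar n_0(q)+o(\ell^{-2}).
\tag{7}
$$

*If the window lies in $\mathcal P$, at distance at least $\eta/\ell$ from $\mathcal N$, then*

$$
\bar n_{\rm pair}(q)=\rho_1+g\bar F(q)+o(g\ell^{-2}).
\tag{8}
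$$

**Theorem 2.** *Fix $\eta>0$ and any sufficiently small $\sigma>0$. For $u$ small enough in (W), or $\ell$ large enough in (S), the following holds in every ground state. All global maxima of $\bar n_{\rm pair}$ lie within $\eta/\ell$ of $\mathcal N$, and*

$$\max_q\bar n_{\rm pair}(q)-\bar n_{\rm pair}(0)\ge cg\ell^{-2},\qquad c>0 .$$

*For each such choice of parameters, the same holds in the Gibbs states for all sufficiently low $T$ and large $L$.*

Below, constants may depend on the fixed parameters, but not on the ground state or on the position of the window.

*Three estimates.* For a function $m(k)$, define the filtered field $a_x^m=\sum_y\check m(x-y)a_y$, and similarly $b_x^m$. Its operator norm is $\|\check m\|_2$.

Call $m$ *regular* if it is supported in a disc of radius $C/\ell$, with any center, and its derivatives of order $j$ are $O(\ell^j)$. Then $\|\check m\|_1\le C$ and $\|\check m\|_2\le C/\ell$.

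For fixed $\delta>0$, let $\theta_s$ be a regular cutoff that equals one for $e\le E_s+\delta\ell^{-2}$ and zero for $e\ge E_s+2\delta\ell^{-2}$. Put $a^<=a^{\theta_a}$ and $a^>=a-a^<$, and likewise for $b$. Put $\Phi^<(x,y)=b_y^<a_x^<\Omega$ and $\Phi^>=\Phi-\Phi^<$.

Sections IV and V prove the following.

**(A)** $\mu_s=E_s+o(\ell^{-2})$ and $\int dk\,|n_s-1_{S_s}|=o(\ell^{-2})$.

**(B)** For $n$ annihilators, $\|\Phi(X)\|\le C_n\ell^{-n}$. If $X$ contains a contact, then $u\|\Phi(X)\|\le C_ng\ell^{-n}$.

**(C)** $\|u\Phi(x,x)-g\Phi^<(x,x)\|=o(g\ell^{-2})$.

*Consequences of (A) and (B).* Each regularly filtered field is the sum of a quasiparticle annihilator and a quasiparticle creator of the free sea, both of norm $O(1/\ell)$. By (A), the annihilator maps $\Omega$ to a vector of norm $o(1/\ell)$. Normal ordering therefore shows that a product of four such fields has its free expectation up to $o(\ell^{-4})$. We call this *Wick's rule*.

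Next let $R[f]=u\sum_xf(x)n_{xb}a_x$, and set $v_x=ub_xa_x\Phi(X)$. The anticommutation relations give

$$
\|R[f]\Phi(X)\|^2=\sum_x|f(x)|^2\|v_x\|^2-\sum_{x,y}f(x)^*f(y)\langle b_yv_x,b_xv_y\rangle .
$$

Using (B),

$$
\|R[f]\Phi(X)\|\le Cg\ell^{-n-2}\big(\|f\|_2+\ell^{-1}\|f\|_1\big).
\tag{9}
$$

The same holds with the species exchanged. Applying regular filters $m,m'$ to the two arguments of $I$, we obtain

$$
\|I^{m,m'}(x,y)\|\le Cg\ell^{-4}.
\tag{10}
$$

Indeed, the contact term is at most $C\|\check m\|_2\|\check m'\|_2\,g\ell^{-2}$, and Eq. (9) bounds the other two terms.

Finally, let $m=1-\theta_a$. On its support $\xi_a\ge c\ell^{-2}$. Apply $\hat H\ge0$ to the vector $a_0^{m/\sqrt{\xi_a}}\Omega$. Translation invariance lets us move one factor $\xi_a^{-1/2}$ across the scalar product, so that

$$
\|a_0^>\Omega\|^2\le|\langle a_0^>\Omega,R[f]\Omega\rangle|,
$$

where $f$ is the kernel of $m/\xi_a$. A dyadic decomposition in $|k|$ gives $\|f\|_2\le C\ell$ and $\|f\|_1\le C\ell^2$. Equation (9) then yields

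$$
\|a_x^>\Omega\|+\|b_x^>\Omega\|\le Cg/\ell .
\tag{11}
$$

*Proof of Theorem 1.* We allow any real $\chi$ for which $\ell^{-2}\chi$ is regular. Then $|\check\chi(r)|\le Cw(r)$, with $w(r)=(1+|r|/\ell)^{-3}$.

**Step 1: the term with two factors $\Phi^>$.** Write $\Phi^>=b\,a^>\Omega+b^>a^<\Omega$. The second part has norm $O(g\ell^{-2})$ by Eq. (11).

For the first part, put $v=a_0^>\Omega$ and $N_w=\sum_rw(r)n_{rb}$. Normal ordering and (B) give $\langle v,N_w^3v\rangle\le C\ell^{-2}$. By Hölder's inequality,

$$
\sum_rw(r)\|b_rv\|^2=\langle v,N_wv\rangle\le\|v\|^{4/3}\langle v,N_w^3v\rangle^{1/3}\le Cg^{4/3}\ell^{-2}.
$$

Hence

$$
\sum_rw(r)\|\Phi^>(0,r)\|^2\le Cg^{4/3}\ell^{-2}=o(g\ell^{-2}).
\tag{12}
$$

Insert $\Phi=\Phi^<+\Phi^>$ in Eq. (3). Wick's rule evaluates the term with two factors $\Phi^<$. The other terms are $o(\ell^{-2})$ by Eq. (12) and the Schwarz inequality. This proves Eq. (7).

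**Step 2: the terms that survive on the plateau.** The Fourier transform of $\langle\Phi(x',y'),\Phi(x,y)\rangle$ is a distribution in three momenta. Let $p,p'$ be the $a$ and $b$ momenta on the left, and $p'+Q,\ p-Q$ those on the right. Write $\langle\Phi|B|\Phi\rangle$ for its pairing with a smooth function $B(p,p',Q)$. We use the same notation when either factor is replaced by $I$. In particular, $\mathcal X=\langle\Phi|\chi|\Phi\rangle$.

Such a pairing is bounded by $\|\check B\|_1$ times the suprema of the norms of the two vectors. Filters equal to one on the support of $B$ may be inserted without changing it.

Suppose now that $\chi$ is supported in $\mathcal P$, at distance at least $\eta/\ell$ from $\mathcal N$. For small $\delta$, the support of $\chi(Q)\theta_a(p)\theta_b(p')$ satisfies

$$
e(p'+Q)\ge E_a+4\delta\ell^{-2},\qquad e(p-Q)\ge E_b+4\delta\ell^{-2}.
\tag{13}
$$

The term with two factors $\Phi^<$ therefore vanishes. The two mixed terms are complex conjugates, so

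$$
\mathcal X=2\,{\rm Re}\,Y+o(g\ell^{-2}),\qquad Y=\langle\Phi|\chi\theta_a\theta_b|\Phi\rangle .
\tag{14}
$$

**Step 3: the equation of motion.** In these variables the denominator of Eq. (6) is

$$D=e(p'+Q)+e(p-Q)-e(p)-e(p').$$

On the support considered, $D\ge c(\ell^{-2}+|Q|^2)$ and $|\nabla D|\le C(\ell^{-1}+|Q|)$, and all higher derivatives are bounded. Thus $B=\chi\theta_a\theta_b/D$ is $\ell^4$ times a regular function of its three variables, and $\|\check B\|_1\le C\ell^4$.

Since $\hat H$ is symmetric, Eq. (5) gives the exact identity

$$
Y=\langle I|B|\Phi\rangle-\langle\Phi|B|I\rangle .
\tag{15}
$$

Insert regular filters on both sides. By Eq. (13), the right-hand filters $m_a,m_b$ can be chosen to vanish on the supports of $\theta_a,\theta_b$. The filtered $\Phi$ on the right then has norm $O(g\ell^{-2})$, by Eq. (11). Together with Eq. (10), this gives

$$\langle I|B|\Phi\rangle=O(g^2\ell^{-2}).$$

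**Step 4: the last term of Eq. (15).** The filtered version of $un_{xb}\Phi(x,y)$ is

$$-\sum_z\check m_a(x-z)\,b_z^\dagger\,b_y^{m_b}\,u\Phi(z,z).$$

Move $b_z^\dagger$ to the left vector, which then has norm $O(\ell^{-3})$ by (B). By (C) and Eq. (11),

$$
\|b_y^{m_b}u\Phi(z,z)\|\le g\|b_y^{m_b}\Phi^<(z,z)\|+o(g\ell^{-3})=o(g\ell^{-3}).
$$

This part therefore contributes $o(g\ell^{-2})$. The same argument applies to $un_{ya}\Phi(x,y)$.

There remains $u\delta_{xy}\Phi(x,x)$. By (C), we may replace it by $g\delta_{xy}\Phi^<(x,x)$ and then use Wick's rule. Each step costs $o(g\ell^{-2})$, because $\sum_z|\check m_a(x-z)\check m_b(y-z)|\le C\ell^{-2}$. The free value of the resulting distribution is $g\,1_{S_a}(p)1_{S_b}(p')$. Thus

$$
Y=-g\int dQ\,\chi\int_{S_a}\!dp\int_{S_b}\frac{dp'}{D}+o(g\ell^{-2})=-\frac g2\int\chi F+o(g\ell^{-2}).
$$

Equations (3) and (14) now give Eq. (8). ∎

*Proof of Theorem 2.* In (W) we use a maximum principle. As a function of $q$, the denominator has the form

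$$D=\sum_{i=x,y}\big[A_i(1+\cos q_i)+B_i\sin q_i\big].$$

The operator

$$\mathcal L=\sum_i\big[(1+\cos q_i)\partial_i^2+\sin q_i\,\partial_i\big]$$

therefore satisfies $\mathcal LD=-D$, whatever the values of $p$ and $k$. Consequently

$$
\mathcal L\frac1D=\frac1D+\frac2{D^3}\sum_i(1+\cos q_i)(\partial_iD)^2,
\qquad\text{so}\qquad \mathcal LF\ge F>0 .
\tag{16}
$$

At a local maximum one would have $\mathcal LF\le0$. Hence $F$ has no local maximum in $\mathcal P$.

We may assume that $\eta$ is less than the distance from $0$ to $\mathcal N$. Take $\sigma<\eta/2$. A window centered at distance at least $\eta$ from $\mathcal N$ then lies in a fixed compact set $K_1\subset\mathcal O$ or $K_2\subset\mathcal P$.

In the first case, Eq. (7) gives $\bar n_{\rm pair}\le\rho_1-c$. In the second case, choose $q_1\in\mathcal P$ with $F(q_1)>\max_{K_2}F$. For small $\sigma$ we also have $\bar F(q_1)>\max_{K_2}F$. By Eq. (8), the window at $q_1$ exceeds all these windows, including the one at $q=0$, by at least $cg$.

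In (S), put $\kappa=\ell Q$. The rescaled seas become discs of radii $k_s=\sqrt{4\pi\alpha_s}$, and $\mathcal N$ becomes the circle $|\kappa|=k_a+k_b$. Inside this circle the displaced discs overlap, and Eq. (7) applies as before. Outside it, symmetrizing under $(p,p')\to(-p,-p')$ gives, locally uniformly,

$$
\ell^2F\to F_c(\kappa)=\int_{|p|<k_a}\int_{|p'|<k_b}\frac{dp\,dp'}{|\kappa|^2-[\hat\kappa\cdot(p-p')]^2},
\tag{17}
$$

where $\hat\kappa=\kappa/|\kappa|$. This function decreases strictly with $|\kappa|$. Moreover, $\ell^2F\le C/|\kappa|^2$ for large $|\kappa|$ throughout the zone, which includes $q=0$. The same comparison applies, with $q_1$ just outside the circle.

For the last assertion, any sequence of Gibbs states with $L\to\infty$ and $T\to0$ has a subsequence converging to a ground state. Along it $\bar n_{\rm pair}$ converges uniformly, since $\check\chi$ is summable. A sequence of counterexamples, with $c$ halved, would thus contradict the ground state result. ∎

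## IV. Weakly attractive system

*Proof of the estimates.* Let $\mathcal E_u(\nu)$ be the least energy per site of Eq. (2), without the chemical potentials, among translation invariant states of densities $\nu$. It is convex, and $(\mu_a,\mu_b)$ is a subgradient.

In either regime, (A) follows once $\ell^4(\mathcal E_u-\mathcal E_0)\to0$ at the given scaled densities and at nearby ones. First, subgradients of convex functions converge to the gradient of a differentiable limit. This gives $\mu_s=E_s+o(\ell^{-2})$. Second, the excess kinetic energy satisfies

$$
\mathcal T=\sum_s\int dk\,|e-E_s|\,|n_s-1_{S_s}|\le\mathcal E_u-\mathcal E_0 .
\tag{18}
$$

Treating a thin shell around each Fermi surface separately gives the rest of (A).

In (W), the free sea is a trial state, so $\mathcal E_0\le\mathcal E_u\le\mathcal E_0+u\nu_a\nu_b$. This proves (A). Estimate (B) is immediate, since $\|\Phi(X)\|\le1$. Estimate (C) follows from Eq. (11), which used only (A) and (B).

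*Direction of the peaks at half filling.* Let $\rho_1+\rho_2=1$ and $\gamma(p)=\cos p_x+\cos p_y$. Then $S_1=\{\gamma\ge\lambda\}$, where $\lambda\to0$ as $P\to0$. With $z_i=\sin(q_i/2)$,

$$\gamma(p-q)-\gamma(p)=2\sum_iz_i\sin(p_i-q_i/2).$$

The minimum over $p$ is $-2\sum_i|z_i|$. It is attained where $\gamma(p)=-\gamma(p-q)=\sum_i|z_i|$. The plateau is therefore the diamond $|z_x|+|z_y|<\lambda$.

**Theorem 3.** *There is $P_0>0$ with the following property. Fix $0<P<P_0$ at half filling, $\eta>0$, and a sufficiently small $\sigma$. For small enough $u$, in every ground state, all global maxima of $\bar n_{\rm pair}$ lie within $\eta$ of the four points*

$$(\pm2\arcsin\lambda,\,0),\qquad(0,\,\pm2\arcsin\lambda).$$

*Proof.* **Step 1: convexity of $F$.** We have $D=D_1(p)+D_1(p')$ with $p,p'\in S_1$, where

$$D_1(p)=4\Big[\gamma(p)+\sum_iz_i\sin(p_i-q_i/2)\Big].$$

Let $j$ be the index of the larger $|z_i|$. The smaller one is at most $\lambda/2$, so on the plateau

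$$D_1\ge4(\gamma-\lambda)+\lambda\cos^2(p_j-q_j/2).$$

It follows that

$$
\int_{S_1}\frac{dp}{D_1}\le C\lambda^{-1/4}\int_{S_1}\frac{dp}{(\gamma-\lambda)^{3/4}\,|\cos(p_j-q_j/2)|^{1/2}}\le C\lambda^{-1/4}.
$$

To see the last bound, split the integral. Where $|\cos p_j|\le1/2$, the function $\gamma-\lambda$ has simple zeros in the other component, which we integrate first. Elsewhere the cosine is bounded away from zero, and the density of states has only a logarithmic singularity. Since $D^2\ge4D_1(p)D_1(p')$, we obtain $\iint D^{-2}\le C\lambda^{-1/2}$.

Thus $F$ is Lipschitz and extends continuously to the closed diamond. Along a unit vector $\hat n$ in the $z$ plane,

$$
\partial_{\hat n}^2F\ge4\iint\frac{(\partial_{\hat n}D)^2}{D^3}-C\lambda^{-1/2}.
$$

Restrict $p$ and $p'$ to the strip $\lambda\le\gamma\le2\lambda$, within distance $1/10$ of the point $(\pm\pi/2,\pm\pi/2)$ whose signs are those of $\hat n$. This set has area at least $c\lambda$. On it $D\le C\lambda$. Also $\partial_{\hat n}D\ge c$, because $\partial D_1/\partial z_i=4\sin p_i+O(\lambda)$.

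The first term is therefore at least $c/\lambda$. For small $\lambda$, $F$ is strongly convex, and its only maxima are the four corners.

**Step 2: a bound valid across $\mathcal N$.** Fix such a $\lambda$. We claim that, for arbitrary sites,

$$
\big|\langle a^\dagger b^\dagger ba\rangle-\langle a^\dagger b^\dagger ba\rangle_{\rm free}\big|\le C\sqrt{\mathcal T}.
\tag{19}
$$

The shell $|e-E_s|\le y$ has area at most $Cy$, so $\int|n_s-1_{S_s}|\le C\sqrt{\mathcal T}$. After normal ordering with respect to the free sea, this bounds every term containing both a quasiparticle creator and an annihilator. Terms consisting of two annihilators have zero expectation by momentum conservation.

In a term with four annihilators, split each into shells $|e-E_s|\sim2^{-j}$. Apply to $\Omega$ first the factor with the smallest $j$, which gives a vector of norm at most $C2^{j/2}\sqrt{\mathcal T}$. Each other factor, summed over the remaining shells, has operator norm at most $C2^{-j/2}$. The sum over $j$ converges. Taking adjoints covers the terms with only creators, and Eq. (19) follows.

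The variational principle gives $\mathcal T\le u(\nu_a\nu_b-\langle n_{0a}n_{0b}\rangle)\le Cu\sqrt{\mathcal T}$. Hence $\sqrt{\mathcal T}\le Cu$. For every smooth $\chi\ge0$, Eqs. (3) and (19) now give

$$
\int\chi\,n_{\rm pair}\le\rho_1\!\int\chi+Cu\|\check\chi\|_1 .
\tag{20}
$$

**Step 3: position of the maxima.** Let maxima $q_u$ converge to $q_*$ as $u\to0$. By Eq. (7), the window at $q_*$ lies in the closed diamond. It therefore vanishes to infinite order on $\mathcal N$.

Take a smooth cutoff $0\le\zeta\le1$, supported in $\mathcal P$ and equal to one there at distance at least $d$ from $\mathcal N$, with derivatives of order $j$ bounded by $C_jd^{-j}$. Split the window at $q_u$ as $\chi\zeta+\chi(1-\zeta)$. Apply Eq. (8), in the general form proved above, to the first part, and Eq. (20) to the second.

The $C^2$ norm of the second part bounds the $\ell^1$ norm of its Fourier coefficients. It tends to zero when $u\to0$ and then $d\to0$. Thus

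$$\limsup_{u\to0}\frac{\bar n_{\rm pair}(q_u)-\rho_1}{u}\le\bar F(q_*).$$

Suppose that $q_*$ is at distance at least $\eta$ from the corners. For small $\sigma$, Step 1 provides an interior window near a corner with a strictly larger $\bar F$. This contradicts Eq. (8). ∎

## V. Strongly polarized system

We now prove (A), (B) and (C) in regime (S), where $u$ is not small. The small parameter arises because a planar random walk returns many times to its starting point.

*The Fermi sea.* The lower bound $\mathcal E_u\ge\mathcal E_0$ is clear, and $\ell^4\mathcal E_0\to2\pi(\alpha_a^2+\alpha_b^2)$.

For the upper bound, take a continuum square of side $R$ with Dirichlet walls and $\lfloor\alpha_sR^2\rfloor$ free particles of species $s$. Its ground state energy per area tends to $2\pi(\alpha_a^2+\alpha_b^2)$ as $R\to\infty$.

Fix $R$ and approximate the wave function in $H^1$ by a smooth, compactly supported one with the same antisymmetry. For every unlike pair, multiply it by a cutoff that vanishes at separations below $d^2$, equals one above $d$, and interpolates logarithmically. In two dimensions the Dirichlet integral of this cutoff is $O(1/|\ln d|)$. The energy therefore changes arbitrarily little as $d\to0$.

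Sample the result on a lattice of spacing $1/\ell$, tile the plane, and average over translations. This state has no interaction energy, and its rescaled kinetic energy converges to the continuum value. A convex combination of three such states, with nearby densities surrounding $(\alpha_a,\alpha_b)$, has exactly the required densities. Hence $\ell^4(\mathcal E_u-\mathcal E_0)\to0$, and (A) follows as in section IV.

*Two-body scattering.* Let $\mathsf p_t$ be the kernel of $\exp[-te(k)]$. We use the standard bounds

$$
\|\mathsf p_t\|_2\le Ct^{-1/2},\qquad \sum_x|x|\,\mathsf p_t(x)\le C\sqrt t,\qquad \|\mathsf p_t(\cdot-x)-\mathsf p_t\|_1\le C|x|/\sqrt t,
$$

and $\mathsf p_{\ell^2}(x)\le C\ell^{-2}e^{-2|x|_1/\ell}$.

Let $\mathsf q_t(x,y)$ be the kernel of $e^{-th}$ for an unlike pair starting at $(0,0)$. Then $0\le\mathsf q_t(x,y)\le\mathsf p_t(x)\mathsf p_t(y)$, and its total mass $Z(t)$ is decreasing. The resolvent identity in the relative coordinate gives

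$$
\int_0^\infty e^{-\omega t}Z(t)\,dt=\frac1{\omega[1+uG(\omega)]},\qquad
G(\omega)=\int\frac{dk}{\omega+2e(k)}\sim\frac{\ln(1/\omega)}{8\pi}.
$$

If a monotone function has Laplace transform asymptotic to $\omega^{-1}J(1/\omega)$, with $J$ slowly varying, then it is asymptotic to $J(t)$ (Karamata's theorem [18]). Therefore

$$
uZ(t)\sim\frac{8\pi}{\ln t}.
\tag{21}
$$

In particular, $uZ(t)\sim g$ whenever $\ln t\sim2\ln\ell$.

*Local densities.* Since $\hat H$ and $W$ are nonnegative, Eq. (4) implies

$$
{\rm Re}\,\big\langle\Phi(X),[(h-\mu_X)\Phi](X)\big\rangle\le0 .
\tag{22}
$$

We first use this inequality and the Pauli principle to exclude large clusters of particles. Let $f(x)=e^{-|x|_1/\ell}$ and $N=\sum_xf(x)^2n_{xa}$. For $n$ particles of species $a$, put $\Psi(X)=\prod_jf(x_j)\,\Phi(X)$.

Multiply Eq. (22) by $\prod_jf(x_j)^2$ and sum over $X$. On each bond use the localization identity

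$$
{\rm Re}\langle f_x^2\Phi_x-f_y^2\Phi_y,\Phi_x-\Phi_y\rangle=\|f_x\Phi_x-f_y\Phi_y\|^2-(f_x-f_y)^2\,{\rm Re}\langle\Phi_x,\Phi_y\rangle .
$$

We have $(f_x-f_y)^2\le C\ell^{-2}f_xf_y$, and $\mu_a\le C\ell^{-2}$ by (A). Hence

$$\langle\Psi,e(k_1)\Psi\rangle\le C_0\ell^{-2}\|\Psi\|^2,$$

with $C_0$ independent of $n$.

Let $\Lambda$ be the box $|x|_\infty\le R\ell$. Let $\Pi$ project the first particle onto $e\le16C_0\ell^{-2}$, so that $\|(1-\Pi)\Psi\|\le\|\Psi\|/4$. By antisymmetry, the one-particle density matrix of $\Psi$ is at most $\|\Psi\|^2/n$. Thus

$$
\|1_\Lambda\Pi\Psi\|^2\le\frac{{\rm Tr}(\Pi1_\Lambda\Pi)}n\|\Psi\|^2\le\frac{CR^2}n\|\Psi\|^2 .
$$

For $n\ge n_0(R)$ it follows that $\|1_\Lambda\Psi\|\le\|\Psi\|/2$.

Let $N_{\rm out}$ be the part of $N$ outside $\Lambda$, and write $\|N\|_n=\langle N^n\rangle^{1/n}$. Hölder's inequality gives

$$
\|\Psi\|^2\le\tfrac43\langle N_{\rm out}N^{n-1}\rangle\le\tfrac43\|N_{\rm out}\|_n\|N\|_n^{n-1}.
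$$

Divide the plane into cells of side $\lceil\ell\rceil$. Translation invariance and Minkowski's inequality give $\|N_{\rm out}\|_n\le Ce^{-R}\|N\|_n$, uniformly in $n$. Fix $R$ so large that $\|\Psi\|^2\le\frac12\langle N^n\rangle$.

On the other hand, $f\le1$ implies $\|\Psi\|^2\ge\langle(N-n)_+^n\rangle$. Hence $\|N\|_n\le n+2^{-1/n}\|N\|_n$. Every moment of $N$ is therefore bounded independently of $\ell$. The same holds for species $b$.

We next turn these averaged bounds into pointwise ones. The use of a differential inequality for a reduced density follows an idea of Refs. [19,20].

By Eq. (22) and the Schwarz inequality, $\varphi(X)=\|\Phi(X)\|$ satisfies $(h-\mu_X)\varphi\le0$. Since $e^{-th}$ preserves positivity,

$$\varphi\le e^{\ell^2\mu_X}e^{-\ell^2h}\varphi\le C_n\,e^{-\ell^2h}\varphi .$$

Drop the contact potentials and use the Schwarz and Hölder inequalities:

$$
\varphi(X)^2\le C_n\Big\langle\prod_j\sum_y\mathsf p_{\ell^2}(x_j-y)\,n_{ys_j}\Big\rangle\le C_n\ell^{-2n}.
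$$

If $X$ contains a contact, keep the potential of that pair instead. This gives $\varphi(X)\le C_nZ(\ell^2)\sup\varphi$. With Eq. (21), estimate (B) is proved. Equations (9)–(11) are now available.

*The contact amplitude.* Put $\tau=\ell^2/\ln\ell$ and $\mu=\mu_a+\mu_b$. By Eq. (4),

$$
\frac d{dt}\Big[e^{t(\mu-\hat H)}\sum_{x,y}\mathsf q_t\Phi\Big]=e^{t(\mu-\hat H)}\sum_{x,y}\mathsf q_tW\Phi .
$$

Apply Eq. (9) in one variable, with the other fixed, and use $\mathsf q_t\le\mathsf p_t\otimes\mathsf p_t$. For $t\le\tau$, the right side has norm at most $Cg\ell^{-3}t^{-1/2}$. Integration gives

$$
\Phi(0,0)=e^{\tau(\mu-\hat H)}\sum_{x,y}\mathsf q_\tau\Phi+O(g^{3/2}\ell^{-2}).
\tag{23}
$$

Let $\tau_1=\tau/\ln^4\ell$ and $\tau'=\tau-\tau_1$. Switching off the potential after time $\tau_1$ increases $\mathsf q_\tau$ pointwise. It adds the mass $Z(\tau_1)-Z(\tau)$, which is $o(g)$ by Eq. (21). Moving both particles back to the origin at time $\tau_1$ costs $C\sqrt{\tau_1/\tau'}=o(g)$ in $\ell^1$ norm. Thus

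$$\|u\mathsf q_\tau-g\,\mathsf p_{\tau'}\otimes\mathsf p_{\tau'}\|_1=o(g).$$

With $m=\exp[-\tau'e(k)]$ and (B), this gives

$$
u\sum_{x,y}\mathsf q_\tau\Phi=g\,b_0^ma_0^m\Omega+o(g\ell^{-2}).
\tag{24}
$$

On the support of $\theta_a$ we have $|m-1|\le Cg$. With Eq. (11), this gives $\|(a_0^m-a_0^<)\Omega\|\le Cg/\ell$, and likewise for $b$. The operator norms of $a_0^m$ and $b_0^m$ are at most $Cg^{-1/2}/\ell$. Therefore

$$b_0^ma_0^m\Omega=\Phi^<(0,0)+O(g^{1/2}\ell^{-2}).$$

Finally, Eqs. (5) and (10) give $\|\hat H\Phi^<\|\le C\ell^{-4}$. The factor $e^{\tau(\mu-\hat H)}$ thus changes $\Phi^<$ by only $O(\tau\ell^{-4})=o(\ell^{-2})$. Multiplying Eq. (23) by the fixed constant $u$ and inserting Eq. (24) proves (C). This completes the proofs of Theorems 1 and 2.

*Height of the ridge.* At half filling, $k_a=k_b=\sqrt{4\pi\alpha}$. As $|\kappa|$ decreases to $2k_a$, Eq. (17) tends to

$$\frac{\alpha}{8\pi}\Big\langle\frac1{2+x+x'}\Big\rangle,$$

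where $x$ and $x'$ are independent, with density $\frac2\pi\sqrt{1-x^2}$. Using $\langle(z+x)^{-1}\rangle=2(z-\sqrt{z^2-1})$, the average is

$$4-\frac4\pi\int_0^2y\sqrt{4-y^2}\,dy=4-\frac{32}{3\pi}.$$

Approaching the touching curve from the plateau, the leading profile in Eq. (8) therefore rises to

$$
\rho_1\left[1+\frac{4-32/(3\pi)}{\ln(1/\rho_1)}\right],
\tag{25}
$$

whatever the value of $U<0$.

## VI. Conclusions

The finite-momentum maximum observed in Ref. [5] is a property of every infinite-volume ground state in two regimes: all fillings and nonzero polarizations at sufficiently weak attraction, and all attractions at sufficiently high polarization around half filling. The Pauli principle produces a flat plateau, and the attraction raises it toward the curve where the Fermi surfaces touch. At half filling, weak attraction and small polarization, convexity selects the lattice axes. Through Eq. (2), the same theorems locate the maxima of the transverse spin structure factor of the repulsive model.

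The results have three limitations. First, the thresholds are not explicit, and the allowed attraction in (W) depends on the polarization. The value $U=-3.5t$ is covered near full polarization at half filling, but we make no claim about it at total density $0.3$. Second, the resolution is fixed before the limit is taken, so narrower features of small weight are not excluded. Third, the theorems establish the peak criterion and neither prove nor rule out superfluid long-range order. The leading ridge comes from two-body scattering in a Fermi sea, consistent with the normal-phase peak of Ref. [9]. Deciding whether pairs also condense on it requires a different observable or a finer analysis.

## References

[1] P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964).

[2] A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **20**, 762 (1965).

[3] G. Sarma, J. Phys. Chem. Solids **24**, 1029 (1963).

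[4] G. G. Batrouni, M. H. Huntley, V. G. Rousseau, and R. T. Scalettar, Phys. Rev. Lett. **100**, 116405 (2008).

[5] M. J. Wolak, B. Grémaud, R. T. Scalettar, and G. G. Batrouni, Phys. Rev. A **86**, 023630 (2012); arXiv:1206.5050.

[6] J. Gukelberger, S. Lienert, E. Kozik, L. Pollet, and M. Troyer, Phys. Rev. B **94**, 075157 (2016).

[7] E. Vitali, P. Rosenberg, and S. Zhang, arXiv:2110.06159.

[8] C. Feng, T. Hartke, Y.-Y. He, B. Oreg, C. Turnbaugh, N. Jia, M. Zwierlein, and S. Zhang, arXiv:2509.02688.

[9] M. Pini, P. Pieri, and G. Calvanese Strinati, arXiv:2105.00863.

[10] H. J. Schulz, Phys. Rev. Lett. **64**, 1445 (1990).

[11] S. Chiesa and S. Zhang, Phys. Rev. A **88**, 043624 (2013).

[12] A. Freiji, C. Hainzl, and R. Seiringer, J. Math. Phys. **53**, 012101 (2012); M. Lemm and B. Roos, arXiv:2610.38961.

[13] W. Pedra and M. Salmhofer, arXiv:0707.2810; Y. Kashima, arXiv:0904.0874.

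[14] E. H. Lieb, R. Seiringer, and J. P. Solovej, Phys. Rev. A **71**, 053605 (2005).

[15] A. Giuliani, arXiv:math-ph/0611034; R. Seiringer and J. Yin, arXiv:0712.2810.

[16] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed. (Springer, 1997).

[17] H. Shiba, Prog. Theor. Phys. **48**, 2171 (1972).

[18] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.5.

[19] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[20] M. Correggi, A. Giuliani, and R. Seiringer, Commun. Math. Phys. **339**, 279 (2015); arXiv:1312.7873.
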